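\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,eucal}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bX}{\mathbb{X}}
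\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dop}{\Delta^{\op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\PrV}{\mathrm{Pr}_{\cV}}
\newcommand{\fAlg}{\mathfrak{Alg}}
\newcommand{\fadj}{\mathfrak{adj}}
\newcommand{\fmnd}{\mathfrak{mnd}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\title[Higher monads, Kleisli completions, and Morita theory]{On higher monads, Kleisli completions,\\ and the Morita theory of $E_n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the correspondence between monads and monadic adjunctions to all categorical dimensions. We use this to prove a universal property of Haugseng's Morita $(\infty,n+1)$-category of $E_n$-algebras and iterated bimodules in $\cV$: it is obtained from the $n$-fold delooping of $\cV$ by freely adjoining higher Kleisli objects. From this we deduce a higher Eilenberg--Watts theorem, in the form of a symmetric monoidal functor to presentable $n$-categories that is an equivalence on $\infty$-categories of $n$-morphisms and detects full dualizability. We also deduce that the $(\infty,n)$-category underlying the Morita category has duals.
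\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $E_n$-algebra $A$ in a presentably symmetric monoidal $\infty$-category $\cV$ can be viewed in three ways:
\begin{enumerate}[(A)]
\item $A$ is an object of Haugseng's Morita $(\infty,n+1)$-category $\fAlg_n(\cV)$ \cite{Morita}. Here the 1-morphisms are $E_{n-1}$-algebras in bimodules, and so on up to $n$-fold bimodules and maps between these.
\item $A$ determines a $\cV$-linear presentable $n$-category $\Mod^n(A)$, by passing to modules $n$ times. This is an object of Stefanich's $(\infty,n+1)$-category $n\PrV$ \cite{Stefanich}.
\item $A$ is an ``$n$-fold monad'' on the base point of the $n$-fold delooping $B^n\cV$.
\end{enumerate}
For $n=1$ the relations between these are well understood. Building on work of Lurie \cite{HA} and Riehl--Verity \cite{RV}, Haugseng \cite{Lax} identifies algebras in endomorphisms, functors out of the walking monad, and monadic right adjoints, together with their morphisms; see also Heine \cite{HeineMonads}. Lurie's version of the Eilenberg--Watts theorem \cite[\S 4.8.4]{HA} identifies bimodules with linear functors between module categories.

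For $n\geq 2$ the $(\infty,n+1)$-categories in (A) and (B) are built quite differently, the first from $n$ commuting directions and the second by iterated enrichment. As far as we know, no functor between them has been constructed, and no universal property has been available for mapping out of $\fAlg_n(\cV)$. The aim of this paper is to supply both, by developing (C) into a formal theory of monads in every dimension.

Let $\cK_n$ be the $\infty$-category of $(\infty,n+1)$-categories whose $\infty$-categories of $n$-morphisms have geometric realizations that are preserved by composition. Its morphisms are the functors preserving these realizations. For an object $x$ of $\cX\in\cK_n$, the $n$-fold endomorphisms of $x$ form an $E_n$-monoidal $\infty$-category $\Omega^n_x\cX$. We call a 1-morphism $f$ of $\cX$ a \emph{Kleisli morphism} if it has a right adjoint and
\begin{itemize}
\item for $n=1$, precomposition with $f$ is conservative,
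\item for $n\geq 2$, the unit and counit are Kleisli morphisms in the mapping objects of $\cX$, which lie in $\cK_{n-1}$.
\end{itemize}
We call $\cX$ \emph{Kleisli complete} if its mapping objects are Kleisli complete and every monad whose unit is a Kleisli morphism is induced by a Kleisli morphism. (For $n=1$ this just asks that every monad is so induced.) This holds whenever $\cX$ and its iterated mapping objects have Kleisli objects in the usual $(\infty,2)$-categorical sense. The comparison of monads with monadic adjunctions then takes the following form:

\begin{thm}\label{thm:monadicity}
Let $\cX\in\cK_n$ be Kleisli complete. For every object $x$ there is a natural equivalence
\[ \Alg_{E_n}(\Omega^n_x\cX)\isoto \Kl(\cX,x),\]
where the target is the $\infty$-category of Kleisli morphisms out of $x$ and commutative triangles between them.
\end{thm}

In \S\ref{sec:completion} we show that every object of $\cK_n$ has a Kleisli completion, after preparations in \S\ref{sec:objects} and \S\ref{sec:morphisms}. Our main result identifies the Morita category as such a completion:

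\begin{thm}\label{thm:main}
Let $\cV$ be an $E_n$-monoidal $\infty$-category with geometric realizations that are preserved by the tensor product in each variable. Then $\fAlg_n(\cV)$ is the Kleisli completion of $B^n\cV$. That is, it is Kleisli complete, and for every Kleisli complete $\cX\in\cK_n$ with a base point $x$ the functor $\Omega^n$ gives an equivalence
\[ \Map_{\cK_{n,*}}(\fAlg_n(\cV),\cX)\isoto \Map_{\Alg_{E_n}(\cK_0)}(\cV,\Omega^n_x\cX).\]
\end{thm}

We prove both theorems in \S\ref{sec:morita}. They rest on a recognition principle from \S\ref{sec:exact}, whose hypotheses can be checked in one direction at a time. In \S\ref{sec:duals} we show that Kleisli completion also creates adjoints, which gives:

\begin{thm}\label{thm:duals}
For $\cV$ as in Theorem~\ref{thm:main} and $1\leq k<n$, every $k$-morphism of $\fAlg_n(\cV)$ has a left and a right adjoint. If $\cV$ is $E_{n+1}$-monoidal, then every object has a left and a right dual.
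\end{thm}

This was predicted by Lurie \cite[\S 4.1]{TFT}, and proved by Gwilliam and Scheimbauer \cite{GS} for Scheimbauer's Morita category of factorization algebras \cite{Scheimbauer}. For Haugseng's Morita category it has, to our knowledge, only been available by assuming that the two constructions agree, as is done in \cite{HMS}. Finally, in \S\ref{sec:pres} we compare (A) and (B):

\begin{thm}\label{thm:ew}
Let $\cV$ be presentably symmetric monoidal. There is a unique symmetric monoidal functor
\[ \Mod^n\colon \fAlg_n(\cV)\to n\PrV\]
that preserves realizations of $n$-morphisms and induces the identity of $\cV$ on $\Omega^n$. It has the following properties:
\begin{enumerate}[(i)]
\item $\Mod^n(A)$ is the $\infty$-category of modules over the algebra $\Mod^{n-1}(A)$ in $(n-1)\PrV$. The objects of this form are precisely those that receive a Kleisli morphism from the unit.
\item It is an equivalence on the $\infty$-category of $n$-morphisms between any two parallel $(n-1)$-morphisms.
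\item It detects equivalences in every dimension. An $E_n$-algebra $A$ is fully dualizable, or invertible, in the $(\infty,n+1)$-category $\fAlg_n(\cV)$ if and only if $\Mod^n(A)$ is so in $n\PrV$.
\end{enumerate}
\end{thm}

For $n\geq2$ one cannot improve (ii) to full faithfulness. For example, if $\cV$ is spectra then $\Mod^2$ restricts to $\Mod^1$ on endomorphisms of the unit, and the image of $\Mod^1$ contains only $\infty$-categories with a compact generator.

For ordinary bicategories, the case $n=1$ of Theorem~\ref{thm:main} goes back to work of Street \cite{Street}, Carboni--Kasangian--Walters \cite{CKW} and Lack--Street \cite{LS}; see also Garner--Shulman \cite{GarnerShulman}. The idea of defining a class of morphisms by recursion on dimension, and then completing one dimension at a time, is modelled on the condensations of Gaiotto and Johnson-Freyd \cite{GJF}. Xu and Yang \cite{XY} discuss higher Morita categories of ordinary monoidal categories and propose a higher analogue of the passage to module categories. Full dualizability of $E_n$-algebras has recently been studied by Bustillo Vazquez \cite{BV} and by Scheimbauer, Steffens and Stewart \cite{SSS}. Our recognition principle gives a criterion for the models built from factorization algebras to agree with $\fAlg_n(\cV)$, but we do not verify it for those models here.

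\section{Kleisli Objects}\label{sec:objects}

In this section we collect the part of the formal theory of monads in an $(\infty,2)$-category that will drive our induction. We do not use the Gray tensor product, so nothing below depends on the assumptions made about it in \cite{Lax}.

\begin{notation}
We write $\iota_k\cX$ for the $(\infty,k)$-category underlying a higher category $\cX$, and $\cX^{\op}$ for the result of reversing its 1-morphisms only. A \emph{realization} is a colimit indexed by $\Dop$. We write composites from right to left. Reversing a monoidal structure does not change its $\infty$-category of algebras, so we will not keep track of such reversals.
\end{notation}

For the rest of this section, $x$ is an object of an $(\infty,2)$-category $\cX$.

\begin{notation}
A \emph{monad} on $x$ is an associative algebra $T$ in $\cX(x,x)$. Equivalently, it is a pointed functor from $\fmnd$, the delooping of the augmented simplex category $(\Delta_+,\star)$ \cite[\S 8]{Lax}. Precomposition makes $\cX(x,w)$ a right $\cX(x,x)$-module, functorially in $w$. For $g\colon x\to w$ we let $\Act(T,g)$ be the fibre at $g$ of $\RMod_T(\cX(x,w))\to\cX(x,w)$. This space of \emph{actions} of $T$ on $g$ is contravariant in $T$ and covariant in $g\in(\iota_1\cX)_{x/}$.
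\end{notation}

\begin{construction}\label{constr:mu}
Suppose $g\colon x\to w$ has a right adjoint $r$. Then $\Map(e,rg)\simeq\Map(ge,g)$ for $e\in\cX(x,x)$, so $rg$ is an endomorphism object of $g$. By \cite[\S 4.7.1]{HA}, the functor $\Act(-,g)$ is therefore represented by a monad $\mu(g)$. Its underlying object is $rg$ and its unit is that of the adjunction. An action $gT\to g$ is universal precisely when the adjoint map $T\to rg$ is an equivalence. We obtain a functor
\[ \mu\colon(\iota_1\cX)^{\mathrm{ladj}}_{x/}\to\Alg(\cX(x,x))\]
on the full subcategory of left adjoints. A functor $F\colon\cX\to\cY$ induces natural maps $\Act(T,g)\to\Act(FT,Fg)$. These preserve universal actions, and so give an equivalence of functors $F\mu\simeq\mu F$.
\end{construction}

\begin{defn}
A \emph{Kleisli object} for $T$ is a morphism $f\colon x\to y$ with an action of $T$ such that the functor
\[ K_w\colon\cX(y,w)\to\RMod_T(\cX(x,w)),\qquad h\mapsto hf,\]
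is an equivalence for every $w$.
\end{defn}

\begin{lemma}\label{lem:klobj}
Let $f$ be a Kleisli object for $T$. Then $f$ is a left adjoint, $T\simeq\mu(f)$, and $\Map_{x/}(f,g)\simeq\Act(T,g)$ for all $g\colon x\to w$. In particular, $\mu$ is fully faithful on Kleisli objects.
\end{lemma}
\begin{proof}
Let $r\colon y\to x$ correspond under $K_x$ to the free module $T$, and let $\eta\colon\id\to T\simeq rf$ be the unit. For any $g\colon x\to w$ the module $grf$ is free on $g$. Hence $\eta$ induces equivalences $\Map(gr,h)\simeq\Map(g,hf)$ for all $g$ and $h$, which means that it is the unit of an adjunction $f\dashv r$. The map $T\to rf$ adjoint to the action is the module map extending $\eta$, so it is an equivalence.

Passing to fibres over $g$ in $K_w$ gives $\Map_{x/}(f,g)\simeq\Act(T,g)$. When $g$ is a left adjoint, this is the map to $\Map(\mu f,\mu g)$ induced by $\mu$.
\end{proof}

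\begin{lemma}\label{lem:presentable}
Suppose $\cX$ is the $(\infty,2)$-category associated to a presentable $\Cat_\infty$-module. Then every monad $T$ on $x$ has a Kleisli object $x\to y$. If $\cX(x,-)$ preserves $\kappa$-filtered colimits for an uncountable regular cardinal $\kappa$, then $y$ is $\kappa$-compact.
\end{lemma}
\begin{proof}
The functor $\RMod_T(-)$ on right $\cX(x,x)$-modules preserves limits. It also preserves $\omega_1$-filtered colimits, as the operad for modules is countable. Thus $w\mapsto\RMod_T(\cX(x,w))^{\simeq}$ is accessible and preserves limits. By \cite[Proposition 5.5.2.7]{HTT} it is corepresented by an object $y$, which is $\kappa$-compact under the stated hypothesis.

The universal element is an action on a morphism $x\to y$ for which every $K_w$ is an equivalence on spaces of objects. Replacing $w$ by its cotensor with $[1]$ shows that $K_w$ is also an equivalence on spaces of arrows.
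\end{proof}

\begin{lemma}\label{lem:act}
Let $\cE$ be a monoidal $\infty$-category with realizations that are preserved by the tensor product. Let $g$ be an object of a right $\cE$-module such that $e\mapsto ge$ preserves realizations. Then $\Act(-,g)$ takes realizations in $\Alg(\cE)$ to limits.
\end{lemma}
\begin{proof}
Let $p$ be a right fibration, classified by a presheaf $\Phi$ on an $\infty$-category with realizations. The lifts of a simplicial object $X_\bullet$ form the space $\lim\Phi(X_\bullet)$, and the lifts of its colimit cone form $\Phi(|X_\bullet|)$. It follows that $\Phi$ takes realizations to limits if and only if the source of $p$ has realizations and $p$ preserves them.

By \cite[\S 4.7.1]{HA}, the right fibration $\cE[g]\to\cE$ classified by $e\mapsto\Map(ge,g)$ is a monoidal functor, and $\Alg(\cE[g])\to\Alg(\cE)$ is the right fibration classified by $\Act(-,g)$. By the first paragraph, $\cE[g]$ has realizations and the conservative functor to $\cE$ preserves them. So they are also preserved by the tensor product of $\cE[g]$. Realizations of algebras are then computed on underlying objects in both $\cE[g]$ and $\cE$ \cite[Proposition 3.2.3.1]{HA}, and we conclude by the first paragraph again.
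\end{proof}

\begin{notation}\label{not:bar}
A left adjoint $f\colon x\to y$ extends uniquely to a functor from the walking adjunction $\fadj$ \cite{RV}. If $r$ is the right adjoint, this gives an augmented simplicial object $B_\bullet(f)\to\id_y$ in $\cX(y,y)$ with $B_k(f)=(fr)^{k+1}$. Its augmentation is the counit and its degeneracies are whiskerings of the unit. It becomes split after precomposition with $f$.
\end{notation}

\section{Kleisli Morphisms}\label{sec:morphisms}

We now introduce the higher categories we will work with, and the notions that appear in our main theorems.

\begin{defn}
Let $\cK_0$ be the $\infty$-category of small $\infty$-categories with realizations and functors that preserve them. For $n\geq1$, let $\cK_n$ be the $\infty$-category of $\infty$-categories enriched in $(\cK_{n-1},\times)$, in the sense of \cite{GH}.
\end{defn}

\begin{remark}\label{rmk:facts}
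We use the following standard facts.
\begin{enumerate}[(i)]
\item As $\Dop$ is sifted, the cartesian product of $\cK_0$ is the tensor product of \cite[\S 4.8.1]{HA}. So $\cK_0$ is presentable and cartesian closed, and $\cK_0\to\Cat_\infty$ has a product-preserving left adjoint with fully faithful unit. By \cite[\S 5.7]{GH}, each $\cK_n$ is then presentable and cartesian closed. It is the subcategory of $\Cat_{(\infty,n+1)}$ described in the introduction, and its inclusion has a product-preserving left adjoint.
\item For $\cA\in\cK_{n-1}$ there is a suspension $[1](\cA)\in\cK_n$. A map from it to $\cX$ is a pair of objects $x,y$ with a map $\cA\to\cX(x,y)$.
\item The ordinal $[1]$ lies in $\cK_n$. For $n\geq1$ the objects of the internal Hom $\cY^{[1]}$ are the 1-morphisms of $\cY$, and its mapping objects are the usual pullbacks of those of $\cY$. In particular, the diagonal $\cY\to\cY^{[1]}$ is fully faithful, with image the equivalences.
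\item We identify $E_n$-monoids with $n$-fold iterated monoids by additivity \cite[Theorem 5.1.2.2]{HA}. By \cite[\S 6.3]{GH} there is an adjunction of product-preserving functors $B^n:\Alg_{E_n}(\cK_0)\rightleftarrows\cK_{n,*}:\Omega^n$ with $B^n$ fully faithful.
\item Let $\cW$ be presentably symmetric monoidal. A presentable $\cW$-module $\cM$ is enriched in $\cW$. A small $\cW$-category $\cC$ embeds fully faithfully in the presentable $\cW$-module $\cP(\cC)$ of enriched functors $\cC^{\op}\to\cW$. Restriction identifies colimit-preserving $\cW$-linear functors $\cP(\cC)\to\cM$ with enriched functors $\cC\to\cM$. For $F\colon\cC\to\cD$, the extension $F_!$ is left adjoint to the restriction $F^*$, and is fully faithful if $F$ is. See \cite{Hinich,HeineEnr}.
\end{enumerate}
\end{remark}

\begin{defn}
We define \emph{Kleisli morphisms} in $\cX\in\cK_n$ by induction on $n$. For $n=0$, every morphism is Kleisli. For $n\geq1$, a 1-morphism $f\colon x\to y$ is Kleisli if it has a right adjoint and
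\begin{itemize}
\item for $n=1$, the map $|B_\bullet(f)|\to\id_y$ is an equivalence,
\item for $n\geq2$, the unit and counit are Kleisli morphisms in $\cX(x,x)$ and $\cX(y,y)$.
\end{itemize}
We then call $y$ a \emph{Kleisli quotient} of $x$.
\end{defn}

\begin{lemma}\label{lem:basic}\
\begin{enumerate}[(i)]
\item For $n=1$, a left adjoint $f\colon x\to y$ is Kleisli if and only if the functor $-\circ f\colon\cX(y,w)\to\cX(x,w)$ is conservative for all $w$.
\item Every morphism of $\cK_n$ preserves Kleisli morphisms. A morphism in a finite product is Kleisli if and only if its components are.
\item Equivalences are Kleisli, and so are composites of Kleisli morphisms.
\item For $n\geq1$, an object has the same Kleisli quotients in $\cX$ and in $\cX^{\op}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the map $|B_\bullet(f)|\to\id_y$ always becomes an equivalence after precomposition with $f$, which gives one direction. Conversely, suppose $f$ is Kleisli and $\alpha f$ is an equivalence. Then so is each $\alpha B_k(f)$, and hence so is their realization $\alpha$.

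Part (ii) is immediate by induction. For (iii), use (i) if $n=1$. If $n\geq2$, the unit and counit of a composite adjunction are composites of whiskered units and counits. Whiskering is a morphism of $\cK_{n-1}$, so we conclude by (ii) and induction.

For (iv), the right adjoint $r$ of $f$ is a left adjoint from $x$ to $y$ in $\cX^{\op}$. It has the same unit and counit, and its bar construction is that of $f$ with the order reversed.
\end{proof}

\begin{notation}
Let $\Kl(\cX,x)\subseteq(\iota_1\cX)_{x/}$ be the full subcategory of Kleisli morphisms. This is a product-preserving functor of $(\cX,x)\in\cK_{n,*}$. For $n\geq1$ it follows that
\[ \cE_x:=\Kl(\cX(x,x),\id_x)\]
is a monoidal $\infty$-category. We call a monad on $x$ in $\iota_2\cX$ \emph{admissible} if its unit is a Kleisli morphism. Passing to the slice under the monoidal unit does not change algebras, so $\Alg(\cE_x)$ is the full subcategory of admissible monads. Thus Construction~\ref{constr:mu} restricts to a functor
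\[ \mu\colon\Kl(\cX,x)\to\Alg(\cE_x).\]
\end{notation}

\begin{defn}
Every object of $\cK_0$ is \emph{Kleisli complete}. For $n\geq1$, we call $\cX\in\cK_n$ \emph{locally Kleisli complete} if all its mapping objects are Kleisli complete. It is \emph{Kleisli complete} if in addition every admissible monad is equivalent to $\mu(f)$ for a Kleisli morphism $f$. We write $\cW_n\subseteq\cK_n$ for the full subcategory of Kleisli complete objects.
\end{defn}

\begin{defn}
A morphism of $\cK_0$ is \emph{dense} if it is an equivalence. For $n\geq1$, a morphism $\cC\to\cD$ of $\cK_n$ is \emph{dense} if it is dense on mapping objects and every object of $\cD$ is a Kleisli quotient of one in the image.
\end{defn}

By Lemma~\ref{lem:basic}(ii) and induction, both Kleisli complete objects and dense morphisms are closed under finite products.

\section{The Kleisli Completion}\label{sec:completion}

Our goal in this section is to construct the Kleisli completion and to characterize it by density. The main difficulty is that for $n\geq2$ the mapping objects of a Kleisli complete $\cX$ need not have realizations, so the Barr--Beck theorem does not apply directly. We will see that they do have the particular realizations needed in its proof.

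We prove the statements \ref{propn:bb}--\ref{thm:completion} together, by induction on $n$. The first three concern only $n\geq1$. The last three are immediate for $n=0$, since $\cW_0=\cK_0$ and $\cX_{x/}\to\cX$ creates realizations. So we fix $n\geq1$, assume all six statements for $n-1$, and put $\cW:=\cW_{n-1}$. This is presentable and cartesian closed. In the first three statements we also allow $\cW$-categories with a large space of objects.

Call a simplicial object $X_\bullet$ \emph{admissible} if each degeneracy $X_0\to X_k$ is Kleisli. Since $[0]$ is initial in $\Dop$, an admissible simplicial object in $\cA$ lifts to $\Kl(\cA,X_0)$. Proposition~\ref{propn:real} for $n-1$ therefore gives:
\begin{itemize}
\item[$(*)$] An admissible simplicial object $X_\bullet$ in $\cA\in\cW$ has a colimit in $\iota_1\cA$. This is preserved by every morphism of $\cW$, and $X_0\to|X_\bullet|$ is Kleisli.
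\end{itemize}

\begin{propn}\label{propn:bb}
Let $\cX\in\cK_n$ be locally Kleisli complete, and let $f\colon x\to y$ be a left adjoint such that $T=\mu(f)$ is admissible. The following are equivalent:
\begin{enumerate}[(1)]
\item $f$ is a Kleisli morphism.
\item The functor $-\circ f\colon\iota_1\cX(y,w)\to\iota_1\cX(x,w)$ is conservative for all $w$.
\item $f$ is a Kleisli object for $T$ in $\iota_2\cX$.
\end{enumerate}
\end{propn}
\begin{proof}
Let $r$ be the right adjoint. For $n=1$, conditions (1) and (2) are equivalent by Lemma~\ref{lem:basic}(i). We first prove their equivalence for $n\geq2$.

Assume (1), and let $\alpha$ be a 1-morphism of $\cX(y,w)$ such that $\alpha f$ is an equivalence. Whiskering $\alpha$ gives a morphism $\cX(y,y)\times[1]\to\cX(y,w)$ of $\cK_{n-1}$, whose component at $fr$ is an equivalence. As $\id_y$ is a Kleisli quotient of $fr$, Corollary~\ref{cor:transf} for $n-1$ shows that the component $\alpha$ at $\id_y$ is an equivalence.

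Assume (2). The simplicial object $B_\bullet(f)$ is admissible, since its degeneracies are whiskerings of the unit. By $(*)$ it has a colimit $e$ that is preserved by $-\circ f$, and $fr\to e$ is Kleisli. Since $B_\bullet(f)f\to f$ is split, the map $ef\to f$ is an equivalence. Then $e\to\id_y$ is an equivalence by (2), so the counit is Kleisli.

Now let $n\geq1$. Clearly (3) implies (2). Assume (2), and consider the conservative functor
\[ K\colon\iota_1\cX(y,w)\to\RMod_T(\iota_1\cX(x,w)).\]
It suffices to show that $K$ has a left adjoint $Q$ with invertible unit. Since $-\circ r$ is left adjoint to $-\circ f$, the left adjoint is defined on free modules by $Q(gT)=gr$, naturally in $g$. On these the unit $gT\to grf$ is an equivalence.

Any module $N$ is the colimit of its bar resolution $N_\bullet$, and this colimit is split on underlying objects \cite[\S 4.7.2]{HA}. Here $N_k$ is free on $NT^k$, and the degeneracy $N_0\to N_k$ is free on the map $N\to NT^k$ that inserts units. So $Q(N_\bullet)$ is an admissible simplicial object in $\cX(y,w)$. By $(*)$ it has a colimit, which is then a value $Q(N)$ of the left adjoint, and this colimit is preserved by $-\circ f$. On underlying objects the unit $N\to KQ(N)$ is therefore the colimit of the equivalences $N_k\to KQ(N_k)$.
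\end{proof}

\begin{cor}\label{cor:mu}
Let $\cX\in\cK_n$ be locally Kleisli complete.
\begin{enumerate}[(i)]
\item The functor $\mu\colon\Kl(\cX,x)\to\Alg(\cE_x)$ is fully faithful. It is an equivalence for all $x$ if and only if $\cX$ is Kleisli complete.
\item A Kleisli complete full subcategory of $\cX$ is closed under Kleisli quotients.
\item If all admissible monads have Kleisli objects in $\iota_2\cX$, then $\cX$ is Kleisli complete. In particular, every presentable $\cW$-module is Kleisli complete.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) and the first claim of (iii) follow from Proposition~\ref{propn:bb} and Lemma~\ref{lem:klobj}. For (ii), let $f\colon x\to y$ be Kleisli with $x$ in the subcategory. Then $\mu(f)\simeq\mu(f')$ for a Kleisli morphism $f'$ in the subcategory, and $f\simeq f'$ by (i).

Finally, a presentable $\cW$-module $\cM$ is a $\Cat_\infty$-module via the product-preserving left adjoint $\Cat_\infty\to\cK_{n-1}\to\cW$ of $\iota_1$. So Lemma~\ref{lem:presentable} applies to $\iota_2\cM$.
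\end{proof}

\begin{cor}\label{cor:transf}
Let $\theta\colon\cC\times[1]\to\cY$ be a morphism of $\cK_n$ with $\cY$ Kleisli complete. If $\theta_x$ is an equivalence and $y$ is a Kleisli quotient of $x$, then $\theta_y$ is an equivalence.
\end{cor}
\begin{proof}
The object $\theta_y$ is a Kleisli quotient of $\theta_x$ in $\cY^{[1]}$, which is locally Kleisli complete since $\cW$ is closed under pullbacks. Apply Corollary~\ref{cor:mu}(ii) to the diagonal $\cY\to\cY^{[1]}$.
\end{proof}

\begin{propn}\label{propn:real}
For $\cX\in\cW_n$, the $\infty$-category $\Kl(\cX,x)$ has realizations. They are preserved by $\Kl(\cX,x)\to\iota_1\cX$, and by the functor $\Kl(\cX,x)\to\Kl(\cY,Fx)$ induced by any $F\colon\cX\to\cY$ in $\cW_n$.
\end{propn}
\begin{proof}
By the case $n-1$, the $\infty$-category $\cE_x$ has realizations. They are preserved by its tensor product and by $\cE_x\to\cE_{Fx}$, since both are induced by morphisms of $\cW$. Hence $\Kl(\cX,x)\simeq\Alg(\cE_x)$ has realizations, computed in $\cE_x$, and $F$ preserves them.

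Now let $g\colon x\to w$ be arbitrary. The functor $e\mapsto ge$ factors as
\[ \cE_x\to\Kl(\cX(x,w),g)\to\iota_1\cX(x,w),\]
so it preserves realizations by the case $n-1$. By Proposition~\ref{propn:bb} and Lemma~\ref{lem:klobj} we have $\Map_{x/}(f,g)\simeq\Act(\mu f,g)$, naturally in $f\in\Kl(\cX,x)$. Lemma~\ref{lem:act} thus shows that $\Kl(\cX,x)\to(\iota_1\cX)_{x/}$ preserves realizations. So does the projection to $\iota_1\cX$, as $\Dop$ is weakly contractible.
\end{proof}

\begin{propn}\label{propn:ext}
If $F\colon\cC\to\cD$ is a dense morphism of $\cK_n$ and $\cX$ is Kleisli complete, then $\Map(\cD,\cX)\to\Map(\cC,\cX)$ is an equivalence.
\end{propn}
\begin{proof}
The localization $L\colon\cK_{n-1}\to\cW$ preserves finite products. Applying it to mapping objects therefore gives a left adjoint $L_*$ to the inclusion of $\cW$-categories in $\cK_n$ \cite[\S 5.7]{GH}. Since $L$ inverts dense morphisms, $L_*F$ is fully faithful. As $\cD\to L_*\cD$ is essentially surjective, every object of $L_*\cD$ is still a Kleisli quotient of one in the image. We may thus assume that $F$ is a fully faithful functor of $\cW$-categories.

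Then $F_!\colon\cP(\cC)\to\cP(\cD)$ is fully faithful. Its right adjoint $F^*$ is conservative, by Corollary~\ref{cor:transf} applied to transformations $\cD^{\op}\times[1]\to\cW$; here we use Lemma~\ref{lem:basic}(iv) and Corollary~\ref{cor:mu}(iii). Hence $F_!$ is an equivalence, and so
\[ \Map(\cD,\cP(\cX))\isoto\Map(\cC,\cP(\cX)).\]
By Corollary~\ref{cor:mu}(ii), a functor $\cD\to\cP(\cX)$ takes values in $\cX$ if and only if its restriction to $\cC$ does.
\end{proof}

\begin{thm}\label{thm:completion}
Every $\cX\in\cK_n$ admits a dense morphism to a Kleisli complete object $L\cX$, its \emph{Kleisli completion}. These morphisms exhibit $\cW_n$ as an accessible localization of $\cK_n$. The functor $L$ inverts dense morphisms and preserves finite products.
\end{thm}
\begin{proof}
Let $L\cX\subseteq\cP(L_*\cX)$ be the full subcategory of Kleisli quotients of representables. It is small by Corollary~\ref{cor:mu}(i). It is Kleisli complete because $\cP(L_*\cX)$ is and Kleisli morphisms compose. The functor $\cX\to L\cX$ is dense, since on mapping objects it is the Kleisli completion in $\cK_{n-1}$.

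By Proposition~\ref{propn:ext}, these functors are the units of a localization that inverts dense morphisms. It preserves finite products since $\cX\times\cY\to L\cX\times L\cY$ is dense with Kleisli complete target.

For accessibility we construct objects $\mathfrak{k}_m\in\cK_m$, each with a Kleisli morphism of which every Kleisli morphism is an image. We view $\fadj$ and $\fmnd$ in $\cK_m$ through the left adjoint of Remark~\ref{rmk:facts}(i). Take $\mathfrak{k}_0=[1]$, and obtain $\mathfrak{k}_1$ from $\fadj$ by inverting $|B_\bullet|\to\id$. For $m\geq2$, obtain $\mathfrak{k}_m$ by gluing two copies of $[1](\mathfrak{k}_{m-1})$ to $\fadj$ along the unit and counit.

Gluing $[1](\mathfrak{k}_{n-1})$ to $\fmnd$ along the unit now gives $\mathfrak{m}\in\cK_n$, with an admissible monad of which every admissible monad is an image. Suppose $\cW_{n-1}$ consists of the objects that are local for a set $S$. Then $\cW_n$ consists of those that are local for $\mathfrak{m}\to L\mathfrak{m}$ and for the maps $[1](s)$ with $s\in S$. Indeed, the second condition says that the mapping objects are Kleisli complete, and the first implies that every admissible monad is induced by a Kleisli morphism.
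\end{proof}

This completes the induction. We record one more consequence:

\begin{cor}\label{cor:loops}
Let $F\colon\cX\to\cY$ be a morphism of $\cW_n$. If $\Omega^n_x\cX\to\Omega^n_{Fx}\cY$ is an equivalence, then so is $\Kl(\cX,x)\to\Kl(\cY,Fx)$.
\end{cor}
\begin{proof}
This is clear for $n=0$. For $n\geq1$ the monoidal functor $\cE_x\to\cE_{Fx}$ is an equivalence by induction, and we apply Corollary~\ref{cor:mu}(i).
\end{proof}

\section{Exact Segal Objects}\label{sec:exact}

Higher Morita categories are extracted from structures with $n$ independent directions of composition. In this section we give conditions on the individual directions which ensure that the result is a Kleisli completion. Our terminology follows Schultz's for ordinary double categories \cite{Schultz}.

\begin{defn}
Let $\bX\colon(\Dop)^n\to\cK_0$ satisfy the Segal condition in each variable, and write $\bX_\zero$ for $\bX_{0,\dots,0}$. A \emph{connection} on $\bX$ consists of maps of $n$-simplicial spaces
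\[ c_i\colon\Map([k_i],\bX_{k_1,\dots,k_{i-1},0,k_{i+1},\dots,k_n})\to\bX_{k_1,\dots,k_n}^{\simeq}\qquad(1\leq i\leq n),\]
each with an identification of its restriction to $k_i=0$ with the identity. We write $\Conn_n$ for the $\infty$-category of such Segal objects with a connection, so that $\Conn_0=\cK_0$.
\end{defn}

Finite limits in $\Conn_n$ are computed levelwise. A map from the terminal object to $\bX$ is the same as an object of $\bX_\zero$, and we use the same name for all its degeneracies.

\begin{construction}\label{constr:U}
We define by induction a product-preserving functor $U\colon\Conn_n\to\cK_n$ and natural essentially surjective functors $c\colon\bX_\zero\to\iota_1U\bX$. For $n=0$ both are identities.

For $n\geq1$, the first variable makes $\bX$ a Segal object in $\Conn_{n-1}$. For $x,y\in\bX_\zero$, let $\bX(x,y)\in\Conn_{n-1}$ be the fibre of $\bX_{1,\bullet}\to\bX_{0,\bullet}\times\bX_{0,\bullet}$ at $(x,y)$. These are the mapping objects of a categorical algebra in $\Conn_{n-1}$ with space of objects $\bX_\zero^{\simeq}$. Applying $U$ or $(-)_\zero$ to them and taking Rezk completions gives $U\bX\in\cK_n$ and $H\bX\in\cK_1$, respectively. Thus
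\[ (U\bX)(x,y)\simeq U(\bX(x,y)),\qquad (H\bX)(x,y)\simeq\bX(x,y)_\zero,\]
and $H\bX\simeq U(\bX_{\bullet,0,\dots,0})$. The natural functor $c$ for $n-1$ induces a functor of $(\infty,2)$-categories $\gamma\colon H\bX\to\iota_2U\bX$. The map $c_1$ induces a functor $c_1\colon\bX_\zero\to\iota_1H\bX$, and we put $c:=\gamma c_1$.

Note that $U\bX$ does not depend on the connection. It is the completion of the $(n+1)$-fold Segal space underlying $\bX$.
\end{construction}

\begin{defn}
We call $\bD\in\Conn_1$ \emph{exact} if $c$ takes every morphism of $\bD_0$ to a Kleisli morphism of $U\bD$, and
\[ \mu c\colon(\bD_0)_{x/}\to\Alg(\bD(x,x))\]
is an equivalence for every $x$. We call $\bX\in\Conn_n$ \emph{exact} if fixing all but one of its variables always gives an exact object of $\Conn_1$.
\end{defn}

\begin{lemma}\label{lem:exacthom}
If $\bX$ is exact, then so is every $\bX(x,y)$.
\end{lemma}
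\begin{proof}
Exact objects are closed under finite products. It therefore suffices to show that if $p\colon\bD\to\bE$ is a morphism between exact objects of $\Conn_1$, then its fibre $\bF$ at an object $e$ is exact.

Let $f=c(\phi)$ for a morphism $\phi\colon a\to b$ of $\bF_0$. In $U\bD$ it has a right adjoint $r$, with counit $\epsilon$. As $p(f)$ is identified with $\id_e$, the counit $p(\epsilon)$ is an equivalence $p(r)\simeq\id_e$, and this lifts $r$ and $\epsilon$ to $U\bF$. The maps $\Map(k,rl)\to\Map(fk,l)$ induced by the lift of $\epsilon$ are obtained from the corresponding equivalences for $\bD$ and $\bE$ by taking fibres. So $f\dashv r$ in $U\bF$. Precomposition with $f$ is conservative in $U\bF$, because it is so in $U\bD$ and the functors $\bF(b,w)\to\bD(b,w)$ are conservative. Thus $f$ is Kleisli.

The fibre of a functor over an initial object is a full subcategory of its source. Hence $(\bF_0)_{a/}$ and $\Alg(\bF(a,a))$ are the full subcategories of $(\bD_0)_{a/}$ and $\Alg(\bD(a,a))$ on the objects that $p$ takes to initial objects. The functors $\mu c$ commute with $p$ and with the projection from $\bF$, and they are equivalences for $\bD$ and $\bE$. So the equivalence for $\bD$ restricts to one for $\bF$.
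\end{proof}

\begin{propn}\label{propn:exact}
If $\bX\in\Conn_n$ is exact, then $U\bX$ is Kleisli complete, and $c$ induces an equivalence $(\bX_\zero)_{x/}\isoto\Kl(U\bX,x)$ for every $x$.
\end{propn}
\begin{proof}
This is trivial for $n=0$, so let $n\geq1$. By Lemma~\ref{lem:exacthom} and induction, $U\bX$ is locally Kleisli complete, and $\gamma$ takes every 2-morphism of $H\bX$ to a Kleisli morphism in a mapping object of $U\bX$.

For a morphism $\phi$ of $\bX_\zero$, the morphism $c(\phi)$ is Kleisli. For $n=1$ this holds by assumption. For $n\geq2$ it holds because $c_1(\phi)$ has a right adjoint in $H\bX$, and $\gamma$ takes its unit and counit to Kleisli morphisms.

Next, $\gamma$ induces a monoidal functor $(\bX(x,x)_\zero)_{\id/}\to\cE_x$, which is an equivalence by induction. Since $\mu\gamma\simeq\gamma\mu$, the composite
\[ (\bX_\zero)_{x/}\xrightarrow{c}\Kl(U\bX,x)\xrightarrow{\mu}\Alg(\cE_x)\]
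agrees with the composite of equivalences
\[ (\bX_\zero)_{x/}\xrightarrow{\mu c_1}\Alg(\bX(x,x)_\zero)\xrightarrow{\gamma}\Alg(\cE_x).\]
As $\mu$ is fully faithful by Corollary~\ref{cor:mu}(i), both $c$ and $\mu$ are equivalences.
\end{proof}

\begin{defn}
We call $\bX\in\Conn_n$ \emph{reduced} with base point $\one\in\bX_\zero$ if $\one$ is initial in $\bX_{k_1,\dots,k_n}$ whenever some $k_i$ is $0$. If $\bX$ is also exact and $n\geq1$, we write $f_x\colon\one\to x$ for the image under $c_1$ of the unique map $\one\to x$, and $r_x$ for its right adjoint in $H\bX$. We use the same names for their images in $U\bX$.
\end{defn}

\begin{lemma}\label{lem:reduced}
If $\bX$ is exact and reduced, then $\bX(x,y)$ is exact and reduced with base point $f_yr_x$.
\end{lemma}
\begin{proof}
Let $J=(k_2,\dots,k_n)$ have an entry equal to $0$. The degeneracy $\bX_{\bullet,\zero}\to\bX_{\bullet,J}$ preserves adjunctions, so for $R\in\bX(x,y)_J$ we have
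\[ \Map(f_yr_x,R)\simeq\Map_{\bX(\one,\one)_J}(\id_\one,r_yRf_x).\]
Since $\one$ is initial in $\bX_{0,J}$, the fibre $\bX(\one,\one)_J$ is a full subcategory of $\bX_{1,J}$. There $\id_\one$ is initial, so this space is contractible.
\end{proof}

\begin{thm}\label{thm:recognition}
If $\bX\in\Conn_n$ is exact and reduced, then the counit
\[ B^n\Omega^n_\one U\bX\to U\bX\]
is dense and exhibits $U\bX$ as the Kleisli completion of its source.
\end{thm}
\begin{proof}
For $n=0$ the counit is the identity. For $n\geq1$ it is dense on mapping objects by induction, since $\bX(\one,\one)$ is exact and reduced with base point $\id_\one$. By Proposition~\ref{propn:exact}, every object is a Kleisli quotient of $\one$ and $U\bX$ is Kleisli complete. Now apply Theorem~\ref{thm:completion}.
\end{proof}

\section{Morita Categories as Completions}\label{sec:morita}

We now recall the construction of $\fAlg_n(\cV)$ from \cite[\S\S 4--5]{Morita} and check that Theorem~\ref{thm:recognition} applies to it.

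\begin{notation}\label{not:M}
Let $\cA$ be a monoid in $\cK_0$. An algebra in $\cA$ for the generalized non-symmetric operad $(\Delta_{/[k]})^{\op}$ consists of algebras $A_i=M_{ii}$ and $A_i$-$A_j$-bimodules $M_{ij}$ for $0\leq i\leq j\leq k$, with coherent maps $M_{ij}\otimes_{A_j}M_{jl}\to M_{il}$. It is \emph{composite} if these maps are equivalences. The $\infty$-categories $\bM(\cA)_k$ of composite algebras form a Segal object with $\bM(\cA)_0=\Alg(\cA)$. They have realizations, computed on underlying objects, and $\bM$ preserves finite products.

The endomorphisms of the unit algebra $\one$ in $\bM(\cA)$ are naturally equivalent to $\cA$ as a monoidal $\infty$-category. Indeed, evaluation at $\id_{[k]}$ gives a natural lax monoidal functor from these to $\cA$. It is a monoidal equivalence since bimodules over $\one$ are just objects, and $\otimes_\one$ is $\otimes$.
\end{notation}

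\begin{construction}
Let $O_k$ be the non-symmetric operad with objects $0,\dots,k$ that has a unique operation $(j_1,\dots,j_m)\to j$ if $j_s\leq j$ for all $s$, and none otherwise. Its algebras in $\cA$ are the functors $[k]\to\Alg(\cA)$ \cite[Theorem 2.4.3.18]{HA}. The assignment $(i,j)\mapsto j$ defines a map $(\Delta_{/[k]})^{\op}\to O_k$, natural in $[k]$. Restriction along it takes a chain $A_0\to\dots\to A_k$ to a composite algebra with $M_{ij}=A_j$. This gives a connection on $\bM(\cA)$ that is natural in $\cA$.
\end{construction}

\begin{propn}\label{propn:Mexact}
$\bM(\cA)$ is exact.
\end{propn}
\begin{proof}
Put $\cH=U\bM(\cA)$. For $\phi\colon A\to B$, the morphism $c(\phi)$ is $B$ viewed as an $A$-$B$-bimodule. Precomposition with it is restriction of scalars. This is conservative, and has a left adjoint $B\otimes_A-$ that commutes with tensoring on the other side. So $c(\phi)$ is Kleisli, with right adjoint $B$ viewed as a $B$-$A$-bimodule.

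We next show that $c\colon\Alg(\cA)\to\Kl(\cH,\one)$, which takes $A$ to $f_A:=c(\one\to A)$, is an equivalence. The space $\Map_{\one/}(f_A,f_B)$ is the space of $A$-$B$-bimodules equipped with an equivalence of the underlying right module with $B$. The map to it from $\Map(A,B)$ is given by restriction of scalars. This is an equivalence by \cite[Corollary 4.8.5.6]{HA}, which expresses that $B$ is the endomorphism algebra of the right $B$-module $B$. So $c$ is fully faithful.

Since $\mu$ is fully faithful, essential surjectivity follows if $\mu(f_A)\simeq A$ for every $A$. Let $\cA_0$ be obtained by freely adjoining realizations to $(\Delta_+,\star)$. Then $A$ is the image of the algebra $A_0=[0]$ under a morphism of monoids $\cA_0\to\cA$ in $\cK_0$, so by naturality it suffices to treat $A_0$. The object underlying $\mu(f_{A_0})$ is $A_0\otimes_{A_0}A_0\simeq[0]$. This is the terminal object of the full monoidal subcategory $\Delta_+$, and so has a unique algebra structure. Thus $\mu(f_{A_0})\simeq A_0$.

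Now $\cH\to L\cH$ is fully faithful, and every object of $L\cH$ is a Kleisli quotient of some algebra, hence of $\one$. By Corollary~\ref{cor:mu}(i) and the previous paragraph it lies in $\cH$. So $\cH$ is Kleisli complete.

Finally, passing to slices under $A$ shows that $c\colon\Alg(\cA)_{A/}\to(\iota_1\cH)_{A/}$ is fully faithful, with image the morphisms $g$ such that $gf_A$ is Kleisli. This image contains $\Kl(\cH,A)$ by Lemma~\ref{lem:basic}(iii), and is contained in it by the first paragraph. Hence $\mu c$ is an equivalence at $A$, by Corollary~\ref{cor:mu}(i).
\end{proof}

\begin{defn}
Let $\cV\in\Alg_{E_n}(\cK_0)$. As $\bM$ preserves products, we can apply it to each of the $n$ monoid structures of $\cV$, which gives a functor $\bM^n(\cV)\colon(\Dop)^n\to\cK_0$. Its value at $(k_1,\dots,k_n)$ is the $\infty$-category of algebras for $\prod_i(\Delta_{/[k_i]})^{\op}$ that are composite in each variable, so the order of the $n$ steps is immaterial. Performing the $i$th step last supplies the map $c_i$ of a connection. The \emph{Morita $(\infty,n+1)$-category} of \cite{Morita} is
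\[ \fAlg_n(\cV):=U\bM^n(\cV),\]
pointed at the unit algebra $\one$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fixing all but one variable of $\bM^n(\cV)$ gives $\bM(\cA)$ for a monoid $\cA$ in $\cK_0$. So $\bM^n(\cV)$ is exact by Proposition~\ref{propn:Mexact}. It is reduced because the unit is initial in each $\Alg(\cA)$.

Notation~\ref{not:M} gives a natural equivalence of monoids $\Omega\fAlg_n(\cV)\simeq\fAlg_{n-1}(\cV)$. Iterating, we get a natural $E_n$-monoidal equivalence $\Omega^n\fAlg_n(\cV)\simeq\cV$. By Theorem~\ref{thm:recognition}, the adjoint functor $B^n\cV\to\fAlg_n(\cV)$ is dense and is a Kleisli completion. The universal property follows by composing the adjunction $B^n\dashv\Omega^n$ with the localization $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monadicity}]
Put $\cV=\Omega^n_x\cX$. Theorem~\ref{thm:main} gives a natural pointed functor $\fAlg_n(\cV)\to\cX$ that is an equivalence on $\Omega^n$. By Proposition~\ref{propn:exact} and Corollary~\ref{cor:loops}, both functors in
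\[ \Alg_{E_n}(\cV)\xrightarrow{c}\Kl(\fAlg_n(\cV),\one)\to\Kl(\cX,x)\]
are equivalences.
\end{proof}

Theorems~\ref{thm:main}, \ref{thm:completion} and \ref{thm:recognition} also characterize the Morita category:

\begin{cor}
Let $B^n\cV\to\cX$ be a dense functor with Kleisli complete target. Then it extends uniquely to $\fAlg_n(\cV)$, and the extension is an equivalence. In particular, $U\bX\simeq\fAlg_n(\Omega^n_\one U\bX)$ for every exact and reduced $\bX\in\Conn_n$.\qed
\end{cor}

\begin{remark}\label{rmk:monoidal}
Both functors in the adjunction $\fAlg_n:\Alg_{E_n}(\cK_0)\rightleftarrows\cW_{n,*}:\Omega^n$ preserve finite products. It therefore induces an adjunction on $E_m$-monoids for all $m\leq\infty$. In particular, if $\cV$ and $\cX$ are symmetric monoidal, then Theorem~\ref{thm:main} also holds for spaces of symmetric monoidal functors.
\end{remark}

\section{Adjoints and Duals}\label{sec:duals}

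In this section we prove Theorem~\ref{thm:duals}, by showing that adjoints pass to Kleisli quotients.

\begin{propn}\label{propn:adj}
Let $\cX\in\cK_n$ be locally Kleisli complete, with $n\geq2$, and let $h$ be a Kleisli quotient of $g$ in $\cX(x,y)$. If $g$ has a right (or left) adjoint, then so does $h$.
\end{propn}
\begin{proof}
The case of left adjoints follows from that of right adjoints in $\cX^{\op}$, so let $g^R$ be right adjoint to $g$. The mapping objects of $\cX$ are enriched in $\cW_{n-2}$. For each $k\colon z\to y$ we have an enriched functor
\[ \Phi_k\colon\cX(x,y)^{\op}\to\cP(\cX(z,x)),\qquad u\mapsto\cX(z,y)(u\circ-,k).\]
The presheaf $\Phi_k(g)$ is represented by $g^Rk$, and $\Phi_k(h)$ is a Kleisli quotient of it by Lemma~\ref{lem:basic}. So $\Phi_k(h)$ is representable by Corollary~\ref{cor:mu}(ii). On the full subcategory $\cH$ spanned by $g$ and $h$, the functor $\Phi_k$ thus factors through a functor $\rho_k\colon\cH^{\op}\to\cX(z,x)$. In other words, $\rho_k(u)$ is a right lifting of $k$ through $u$.

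Whiskering by $k$ gives a transformation $\Phi_{\id_y}\to(-\circ k)^*\Phi_k$. By adjunction this corresponds to a transformation $\rho_{\id_y}(-)\circ k\to\rho_k$, whose components are the canonical comparison maps. It is an equivalence at $g$, and hence at $h$ by Corollary~\ref{cor:transf}. So $\rho_{\id_y}(h)$ is a right lifting of $\id_y$ through $h$ that is preserved by precomposition with every $k$. This means that it is right adjoint to $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duals}]
By Lemma~\ref{lem:reduced}, for the first claim it suffices to treat the 1-morphisms of $U\bX$, where $\bX\in\Conn_m$ is exact and reduced and $m\geq2$.

The unit $\eta$ and counit $\epsilon$ of $f_x\dashv r_x$ are Kleisli morphisms in objects of $\cK_{m-1}$, so they have right adjoints. Passing to right adjoints in the triangle identities shows that $\epsilon^R$ and $\eta^R$ are the unit and counit of an adjunction $r_x\dashv f_x$, as in \cite[Remark 3.4.22]{TFT}. Hence $f_yr_x$ has both adjoints. Every morphism from $x$ to $y$ is a Kleisli quotient of $f_yr_x$, by Lemma~\ref{lem:reduced} and Proposition~\ref{propn:exact}. So it has both adjoints by Proposition~\ref{propn:adj}.

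If $\cV$ is $E_{n+1}$-monoidal, we apply Proposition~\ref{propn:adj} to the locally Kleisli complete object $B\fAlg_n(\cV)$ of $\cK_{n+1}$. Here every 1-morphism is a Kleisli quotient of the identity.
\end{proof}

\section{Algebras as Presentable $n$-Categories}\label{sec:pres}

It remains to compare the Morita category with presentable $n$-categories. We first show that the top dimension of a functor is controlled by a dense part of its source.

\begin{defn}
A morphism of $\cK_0$ is \emph{fully faithful at the top} if it is an equivalence. For $n\geq1$, a morphism of $\cK_n$ is fully faithful at the top if it is so on all mapping objects.
\end{defn}

\begin{propn}\label{propn:top}
Let $G\colon\cC\to\cX$ and $F\colon\cX\to\cY$ be morphisms of $\cK_n$. If $G$ is dense and $FG$ is fully faithful at the top, then so is $F$.
\end{propn}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Call a pair $(x,w)$ \emph{good} if $\cX(x,w)\to\cY(Fx,Fw)$ is fully faithful at the top. Pairs in the image of $G$ are good by induction. By Lemma~\ref{lem:basic}(iv), it then suffices to show that if $(x,w)$ is good and $f\colon x\to y$ is Kleisli, then $(y,w)$ is good.

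For $n=1$, both $f$ and $Ff$ are Kleisli objects by Proposition~\ref{propn:bb}. The functor for $(y,w)$ is therefore obtained by applying $\RMod_{\mu(f)}$ to the equivalence for $(x,w)$.

For $n\geq2$, let $r$ be the right adjoint of $f$, and let $\cH\subseteq\cX(y,w)$ be the full subcategory on the objects $gr$ with $g\in\cX(x,w)$. Its inclusion is dense, since the whiskered counit $hfr\to h$ is Kleisli for every $h$. The adjunction gives equivalences of mapping objects
\[ \cX(y,w)(gr,h)\simeq\cX(x,w)(g,hf)\]
that are compatible with $F$. So $\cH\to\cY(Fy,Fw)$ is fully faithful at the top, and $(y,w)$ is good by induction.
\end{proof}

We recall presentable $n$-categories \cite{Stefanich} in a form that makes the size conditions explicit.

\begin{construction}
Fix an uncountable regular cardinal $\kappa$. Let $\Cat(\kappa)$ be the symmetric monoidal $\infty$-category of small $\infty$-categories with $\kappa$-small colimits, and let $\cV$ be a commutative algebra in it. Put $R_0=\cV$. For $n\geq1$ let
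\[ \mathbf{P}_n=\Mod_{R_{n-1}}(\Cat(\kappa)),\]
and let $R_n\subseteq\mathbf{P}_n$ be the full subcategory of $\kappa$-compact objects. Then $R_n$ is again a commutative algebra in $\Cat(\kappa)$, and $\mathbf{P}_n\simeq\mathrm{Ind}_\kappa R_n$.

An object $\cM\in\mathbf{P}_{n+1}$ is the subcategory of $\kappa$-compact objects in the presentable $\mathbf{P}_n$-module $\mathrm{Ind}_\kappa\cM$, and so is enriched in $\mathbf{P}_n$. This gives lax symmetric monoidal functors $\psi_n\colon\mathbf{P}_n\to\cK_{n-1}$ that lift the forgetful functors to $\Cat_\infty$: the functor $\psi_1$ is the forgetful one, and $\psi_{n+1}\cM$ is obtained by applying $\psi_n$ to the mapping objects of $\cM$. We put
\[ n\PrV:=\psi_{n+1}(R_n)\in\cK_n.\]
The endomorphism object of the unit of $\mathbf{P}_n$ is $R_{n-1}$. So there are symmetric monoidal equivalences $\Omega(n\PrV)\simeq(n-1)\PrV$ and $\Omega^n(n\PrV)\simeq\cV$.

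For a presentably symmetric monoidal $\cV$, we take $\kappa$ to be the size of the given universe and work in a larger one. This gives the $(\infty,n+1)$-category of $\cV$-linear presentable $n$-categories. What follows holds for every $\kappa$.
\end{construction}

\begin{lemma}\label{lem:prcomplete}
For every $\cM\in\mathbf{P}_{n+1}$, the object $\psi_{n+1}\cM\in\cK_n$ is Kleisli complete.
\end{lemma}
\begin{proof}
This is trivial for $n=0$. For $n\geq1$ it is locally Kleisli complete by induction, so by Corollary~\ref{cor:mu}(iii) it suffices to find Kleisli objects in $\iota_2\psi_{n+1}\cM$.

The forgetful functor $\mathbf{P}_n\to\Cat_\infty$ preserves $\kappa$-filtered colimits and has a symmetric monoidal left adjoint. This makes $\mathrm{Ind}_\kappa\cM$ a presentable $\Cat_\infty$-module, and $\iota_2\psi_{n+1}\cM$ is the full sub-$(\infty,2)$-category on its $\kappa$-compact objects. For such an object $x$, the $\mathbf{P}_n$-valued mapping object out of $x$ preserves $\kappa$-filtered colimits, since tensoring $x$ with $R_n$ gives $\kappa$-compact objects. By Lemma~\ref{lem:presentable}, every monad on $x$ thus has a Kleisli object that lies in $\cM$.
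\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ew}]
Existence and uniqueness of $\Mod^n$ follow from Lemma~\ref{lem:prcomplete} and Remark~\ref{rmk:monoidal}. Uniqueness also gives $\Omega\Mod^n\simeq\Mod^{n-1}$.

(i) By the proofs of Propositions~\ref{propn:exact} and \ref{propn:Mexact}, the monad of the Kleisli morphism $f_A\colon\one\to A$ is $A$ itself. Here $A$ is viewed as an algebra in $\fAlg_{n-1}(\cV)$ through the monoidal functor $\gamma\colon\Alg_{E_{n-1}}(\cV)\to\iota_1\fAlg_{n-1}(\cV)$. So $\Mod^n(A)$ is the Kleisli object of the monad $T=\Mod^{n-1}(A)$ on the unit $R_{n-1}$. By the proof of Lemma~\ref{lem:prcomplete} this can be computed in $\mathbf{P}_n$.

By \cite[Theorem 4.8.4.1]{HA}, linear functors out of the $\infty$-category of $T$-modules in $R_{n-1}$ correspond to $T$-modules in the target, with $T$ acting on the opposite side. So this $\infty$-category of modules is the Kleisli object. The description of the image follows from Corollary~\ref{cor:loops}.

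(ii) Apply Proposition~\ref{propn:top} to the dense functor $B^n\cV\to\fAlg_n(\cV)$.

(iii) By (ii), $\Mod^n$ is fully faithful on each $(\infty,2)$-category of $(n-1)$-morphisms. So it detects equivalences among $n$- and $(n+1)$-morphisms, and it detects whether an $n$-morphism has a left or a right adjoint. For $k<n$, a $k$-morphism has an adjoint by Theorem~\ref{thm:duals}, and it is an equivalence if and only if the unit and counit are. By descending induction on $k$, the functor detects all equivalences. Likewise, every object is dualizable, and it is invertible if and only if its evaluation and coevaluation are equivalences.

Finally, call every $(n+1)$-morphism \emph{fully adjointable}. For $k\leq n$, call a $k$-morphism fully adjointable if it lies in a doubly infinite string of adjoints whose units and counits are all fully adjointable. An object is fully dualizable precisely when it has a dual with fully adjointable evaluation and coevaluation. Adjoints and duals are unique and are preserved by $\Mod^n$. They always exist in $\fAlg_n(\cV)$ below dimension $n$, and in dimension $n$ their existence is detected. Descending induction on $k$ therefore shows that $\Mod^n$ detects fully adjointable $k$-morphisms, and hence fully dualizable objects.
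\end{proof}

\end{document}
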